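\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\dd}{\mathrm{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
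\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{Equivariant Asymptotics of Szeg\"o kernels\\ for arbitrary weights and stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a compact connected Lie group acting on a polarized projective manifold, with a moment map that has no zeros. We describe the isotypical Szeg\"o kernels near any given point, to all orders, as the highest weight tends to infinity in an arbitrary manner. No transversality is assumed: the stabilizer may be non-central and of positive dimension. The weight may lie on a wall of the Weyl chamber or drift away from it, and displacements are allowed in every direction. We deduce the exact order of growth along every ray of dominant weights, and the transition law near a wall.
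\end{abstract}

\section{Introduction}

Consider a connected projective manifold $M$ of complex dimension $d$, polarized by a Hermitian holomorphic line bundle $A$ of curvature $-2\imath\,\omega$, where $\omega$ is a K\"ahler form. The unit circle bundle $X\subset A^\vee$ carries the connection form $\alpha$ and the volume form $(2\pi)^{-1}\alpha\wedge\omega^d/d!$. We write $H(X)\subset L^2(X)$ for the Hardy space and $\Pi$ for the Szeg\"o projector onto it.

Let a compact connected Lie group $G$ act holomorphically on $M$ and $A$, preserving the metric. An invariant scalar product identifies its Lie algebra $\fg$ with $\fg^\vee$. The moment map $\Phi:M\to\fg$, which we also regard as a function on $X$, is related to the induced vector fields by
\begin{equation}\label{eqn:lift}
\xi_X=\xi_M^\sharp-\ip{\Phi,\xi}\,\partial_\theta,\qquad
\dd\ip{\Phi,\xi}=2\,\omega(\xi_M,\cdot)\qquad(\xi\in\fg).
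\end{equation}
Here $\sharp$ is the horizontal lift and $\partial_\theta$ generates fiber rotation. Our only standing hypothesis is that \emph{$\Phi$ has no zeros}.

Fix a maximal torus $T$, with Lie algebra $\ft$, and a system of positive roots, with half-sum $\rho$. Weights are viewed in $\ft$, so that $\lambda$ corresponds to the character $e^\xi\mapsto e^{\imath\ip{\lambda,\xi}}$. The irreducible representation $V_\lambda$ of highest weight $\lambda$ has character $\chi_\lambda$ and dimension $d_\lambda$. The corresponding isotypical component of $H(X)$ is finite dimensional (\cite{gs}, \S2 of \cite{pao-IJM}), and the orthogonal projector onto it has the smooth kernel
\begin{equation}\label{eqn:projector}
\Pi_\lambda(x,y)=d_\lambda\int_G\chi_\lambda(g)\,\Pi(g\,x,y)\,\dd g .
\end{equation}
Haar measures always have mass one. Our subject is the behavior of $\Pi_\lambda$ for $\lambda\to\infty$.

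For the structure circle action, this is the theory of \cite{z}, \cite{bsz} and \cite{sz}, which rests on \cite{bs}. Tori were studied by Paoletti \cite{pao-IJM}, the groups $U(2)$ and $SU(2)$ by Galasso and Paoletti \cite{gp1}, \cite{gp2}, and $SU(2)\times S^1$ by Galasso \cite{g1}. The starting point of this paper is Theorem 1.3 of \cite{gp2}. It gives scaling asymptotics along a ray of weights of $SU(2)$, at points with central stabilizer and for displacements transverse to the orbit. Non-central stabilizers are treated there on the diagonal only.

The most general result we know is due to Paoletti \cite{pao-JGA}, who uses the Kirillov character formula to treat every compact connected group for which $\rho$ is a weight. His scaling asymptotics hold under the following conditions: $\lambda+\rho=k\nu$ for a fixed regular $\nu$; $\Phi$ is transverse to the ray $\mathbb{R}_+\nu$; the stabilizer of the base point is trivial; the displacements lie in a prescribed subspace. Transversality amounts to finiteness of the stabilizers in $X$ over the ray.

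In a related problem, one fixes a representation and lets the power of $A$ grow \cite{pao-JSG}, \cite{mz}. There Galasso \cite{g2} has recently allowed stabilizers of positive dimension, with bounded displacements. The exact order of growth of the invariant part of the tensor powers of a vector with vanishing moment map had been found by Franks and Walter (Proposition 3.1 of \cite{fw}).

We shall remove all four conditions of \cite{pao-JGA}. The expansions for a fixed representation will appear as a special case (Remark \ref{rem:level}). The first step is to locate the region where $\Pi_\lambda$ is not negligible.

\begin{thm}\label{thm:decay}
For any $C,\epsilon>0$ we have $\Pi_\lambda(x,y)=O(|\lambda|^{-\infty})$, uniformly over all dominant weights $\lambda\neq0$ and all $x,y\in X$ such that
$$
\dist_X(G\cdot x,y)+\dist\left(\frac{\lambda}{|\lambda|},\ \mathbb{R}_+\cdot\Ad_G\Phi(y)\right)\ge C\,|\lambda|^{\epsilon-1/2}.
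$$
\end{thm}

To state the main result, we fix $x\in X$, lying over $m\in M$. Since $\Pi_\lambda(gx,gy)=\Pi_\lambda(x,y)$, we may and shall assume that
$$\varphi:=\Phi(x)$$
belongs to the closed positive chamber. It need not be rational or regular. From now on, $Y_M$ stands for $Y_M(m)$ when $Y\in\fg$. We write $\omega$, $(\cdot,\cdot)$ and $\|\cdot\|$ for the symplectic form, scalar product and norm of $T_mM$.

\begin{defn}\label{defn:lie}
Let $L\supseteq T$ be the centralizer of $\varphi$ in $G$; it is connected. Let $G_x\subseteq L$ be the stabilizer of $x$. By (\ref{eqn:lift}), $\fg_x\perp\varphi$. With $\zeta:=\varphi/|\varphi|^2$, we define $\fn$ and $\fq$ by the orthogonal decompositions
$$
\fg=\fl\oplus\fn,\qquad \fl=\mathbb{R}\,\zeta\oplus\fg_x\oplus\fq,
$$
and set
$$2n:=\dim\fn,\qquad q:=\dim\fq=\dim L-\dim G_x-1.$$
We give $\fn$ the complex structure $\ad_\varphi|\ad_\varphi|^{-1}$, and put
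$$
|\eta|_\varphi^2:=\tfrac12\big\langle|\ad_\varphi|\,\eta,\eta\big\rangle\quad(\eta\in\fn),\qquad
\sigma(Y,Y'):=\tfrac12\ip{\varphi,[Y,Y']}\quad(Y,Y'\in\fg).
$$
Thus $\fn$ is a Hermitian space, and $\sigma(\eta,\eta')=\Im\sum_l\overline{\eta_l}\,\eta_l'$ in unitary coordinates. Lebesgue measures refer to $|\cdot|_\varphi$ on subspaces of $\fn$, and to $|\cdot|$ on $\fq$.
\end{defn}

By (\ref{eqn:lift}), $Y\mapsto Y_M$ is injective on $\fq\oplus\fn$. Each $h\in G_x$ acts unitarily on $T_mM$ and on $\fn$; we write these actions as $h\bv$ and $h\eta$.

\begin{defn}\label{defn:K}
For $\bv,\bw\in T_mM$, let $\psi_2(\bv,\bw):=-\imath\,\omega(\bv,\bw)-\frac12\|\bv-\bw\|^2$, as in \cite{sz}. For $Y\in\fg$, let
\begin{align*}
\cS(Y;\bv,\bw)&:=-\imath\,\omega(Y_M,\bv)+\psi_2(\bv+Y_M,\bw)\\
&\phantom{:}=\psi_2(\bv,\bw)-\Lambda_{\bv,\bw}(Y)-\tfrac12\|Y_M\|^2,
\end{align*}
where $\Lambda_{\bv,\bw}(Y):=(Y_M,\bv-\bw)+\imath\,\omega(Y_M,\bv+\bw)$.

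Given $h\in G_x$, let $\fn_h\subseteq\fn$ be the orthocomplement of the vectors fixed by $h$. Choose unitary coordinates $\eta_1,\dots,\eta_{n_h}$ on $\fn_h$ in which $h$ is diagonal, with eigenvalues $e^{\imath\theta_l}\ne1$. For $\xi\in\fq$ we set
\begin{multline}\label{eqn:K}
\cK(h;\xi,\bv,\bw):=\prod_{l=1}^{n_h}\frac1{\pi\,(1-e^{-\imath\theta_l})}\\
\cdot\int_{\fn_h}\exp\left(\frac\imath2\sum_l\cot(\theta_l/2)\,|\eta_l|^2+\cS(\xi+\eta;h\bv,\bw)\right)\dd\eta .
\end{multline}
\end{defn}

If $h$ acts trivially on $\fn$, then $\cK=e^{\cS(\xi;h\bv,\bw)}$. Although $n_h$ may jump, $\cK$ is smooth in $h$ (Lemma \ref{lem:gaussian}).

\begin{defn}
For a dominant weight $\lambda$, let $\chi^L_\lambda$ and $d^L_\lambda$ be the character and the dimension of the irreducible representation of $L$ with highest weight $\lambda$. Fix $c_0\in\mathbb{R}$, and set
$$
u:=\ip{\lambda,\zeta}-c_0,\qquad \lambda^\perp:=\lambda-\ip{\lambda,\zeta}\,\varphi .
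$$
(The constant $c_0$ only serves to accommodate shifts such as $k\nu-\rho$.) For $u>0$, let
$$
\mathcal{R}_\lambda:=\prod_{\ip{\varphi,\beta}>0}\frac{\ip{\lambda+\rho,\beta}}{u\,\ip{\varphi,\beta}},\qquad
\mathcal{C}_\lambda:=\frac{2\pi\,d^L_\lambda\,\mathcal{R}_\lambda^2}{|\varphi|\,\vol(L/G_x)}\cdot\frac{u^{d-q/2}}{\pi^d}.
$$
The product runs over roots, and the volume is the Riemannian one.
\end{defn}

We write $x+\bv$ for the point with Heisenberg local coordinates $(0,\bv)$; see \S\ref{sctn:szego}.

\begin{thm}\label{thm:main}
There are polynomials $P_j(h;\xi,\bv,\bw)$ in $(\xi,\bv,\bw)$, of degree $\le3j$ and parity $(-1)^j$, smooth in $h\in G_x$ and independent of $\lambda$, with $P_0=1$, such that the following holds. Let $C>0$ and $N\ge1$. For $u\to+\infty$, uniformly over all dominant weights $\lambda$ and all $\bv,\bw\in T_mM$ with
\begin{equation}\label{eqn:range}
|\lambda^\perp|\le u^{3/4},\qquad\|\bv\|,\,\|\bw\|\le C\,u^{1/6},
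\end{equation}
we have
\begin{multline*}
\Pi_\lambda\left(x+\frac{\bv}{\sqrt u},\,x+\frac{\bw}{\sqrt u}\right)\\
=\mathcal{C}_\lambda\left[\,\sum_{j=0}^{N-1}u^{-j/2}\int_{G_x}\int_\fq
\chi^L_\lambda\left(e^{\xi/\sqrt u}\,h\right)(P_j\,\cK)(h;\xi,\bv,\bw)\,\dd\xi\,\dd h
+O\big(d^L_\lambda\,E_N\big)\right],
\end{multline*}
where $E_N:=u^{-N/2}\,(1+\|\bv\|+\|\bw\|)^{3N+2\dim G}$. The estimate is also uniform for $x$ in a compact set on which $\Phi$ is dominant and $L$, $G_x$ are constant.
\end{thm}

The two Theorems together account for all large weights. Indeed, $\ip{\lambda,\Ad_g\varphi}\le\ip{\lambda,\varphi}$ for all $g\in G$. Hence, if a large $\lambda$ violates (\ref{eqn:range}) or has $u\le0$, then $\lambda/|\lambda|$ is at distance at least $c\,|\lambda|^{-1/4}$ from $\mathbb{R}_+\cdot\Ad_G\varphi$. Theorem \ref{thm:decay} then applies within distance $O(|\lambda|^{-1/3})$ of $x$.

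Along a ray, the integral over $\fq$ is explicit. On $\fq\oplus\fn_h$, with the norm $(|\xi|^2+|\eta|_\varphi^2)^{1/2}$, let $B_h$ be the symmetric matrix, in an orthonormal basis, of the quadratic form
$$
\|(\xi+\eta)_M\|^2-\imath\sum_l\cot(\theta_l/2)\,|\eta_l|^2 .
$$
Its real part is positive definite. With $\Lambda$ the restriction of $\Lambda_{h\bv,\bw}$ to $\fq\oplus\fn_h$, we get
\begin{equation}\label{eqn:Ktilde}
\widetilde\cK(h;\bv,\bw):=\int_\fq\cK\,\dd\xi
=\frac{2^{n_h}\,(2\pi)^{q/2}}{\det^{1/2}(B_h)\,\prod_l(1-e^{-\imath\theta_l})}\;
e^{\psi_2(h\bv,\bw)+\frac12\Lambda^tB_h^{-1}\Lambda}.
\end{equation}
Throughout, $\det^{1/2}$ is the continuous branch, on invertible symmetric matrices with real part $\ge0$, which is positive on the real ones (\S3.4 of \cite{h}).

\begin{cor}\label{cor:ray}
Let $\nu\ne0$ be any dominant weight, and let $\mu$ be a weight such that $k\nu+\mu$ is dominant for $k\gg0$. Suppose that $\nu=u_0\,\Phi(x)$ with $u_0>0$, and put $u:=k\,u_0$. Then, for $k\to+\infty$ and uniformly for $\|\bv\|,\|\bw\|\le C\,k^{1/6}$,
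\begin{multline*}
\Pi_{k\nu+\mu}\left(x+\frac{\bv}{\sqrt u},\,x+\frac{\bw}{\sqrt u}\right)
=\frac{2\pi\,d^L_\mu}{|\varphi|\,\vol(L/G_x)}\cdot\frac{u^{d-q/2}}{\pi^d}\\
\cdot\left[\int_{G_x}\chi^L_\nu(h)^k\,\widetilde\cK(h;\bv,\bw)
\Big(\chi^L_\mu(h)+\sum_{j=1}^{N-1}u^{-j/2}A_j(h;\bv,\bw)\Big)\dd h+O(E_N)\right],
\end{multline*}
where $A_j(h;\cdot,\cdot)$ is a polynomial of degree $\le3j$ and parity $(-1)^j$, smooth in $h$.

The character $\chi^L_\nu$ is one-dimensional, and its restriction to $G_x$ has finite order $k_0$. If $\mu=0$ and $k$ runs over the multiples of $k_0$, then for every $\bv\in T_mM$
$$
k^{-d+\frac12(\dim L-\dim G_x-1)}\;\Pi_{k\nu}\left(x+\frac{\bv}{\sqrt u},\,x+\frac{\bv}{\sqrt u}\right)
$$
converges to a finite and strictly positive limit.
\end{cor}

The setting of \cite{pao-JGA} is the case $L=T$, $G_x=\{1\}$, $\mu=-\rho$. In comparison, walls lower the order of growth, while continuous stabilizers raise it. Since Theorem \ref{thm:main} is uniform in $\lambda$, it also describes the passage from a wall to the interior of the chamber. We spell this out at a free point.

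\begin{cor}\label{cor:wall}
Suppose that $G_x$ is trivial. Define a positive endomorphism $\Gamma$ of $\fq$ and a vector $\widehat\bv\in\fq$ by $\ip{\Gamma\xi,\xi}=\|\xi_M\|^2$ and $\ip{\widehat\bv,\xi}=2\,\omega(\xi_M,\bv)$. Uniformly for $|\lambda^\perp|\le u^{3/4}$ and $\|\bv\|\le C$,
\begin{multline*}
\Pi_\lambda\left(x+\frac{\bv}{\sqrt u},\,x+\frac{\bv}{\sqrt u}\right)=\mathcal{C}_\lambda\,d^L_\lambda\,\frac{(2\pi)^{q/2}}{\sqrt{\det\Gamma}}\\
\cdot\left[\int_L\exp\left(-\frac12\left|\Gamma^{-1/2}\left(\frac{\Ad_\ell\lambda^\perp}{\sqrt u}-\widehat\bv\right)\right|^2\right)\dd\ell+O\left(u^{-1/2}\right)\right].
\end{multline*}
\end{cor}

Laws of this shape are known for the decomposition of tensor powers of a representation \cite{ku}, \cite{tz}, \cite{pr}; compare Example \ref{exmp:wall}.

\begin{rem}\label{rem:level}
Given any linearized action, where $\Phi$ may now vanish, let $S^1$ act on $X$ by the inverse of fiber rotation. The moment map $(\Phi,1)$ of $G\times S^1$ has no zeros, and the isotypical component of weight $(\mu,k)$ is the $\mu$-component of $H^0(M,A^{\otimes k})$. At a zero of $\Phi$ we have $\fn=0$. Corollary \ref{cor:ray} then gives the scaling limits of \cite{pao-JSG} and \cite{g2}, and Theorem \ref{thm:main} allows $\mu$ to grow with $k$.
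\end{rem}

\begin{rem}
Integration over $G_x$ may cancel the term $j=0$ of Theorem \ref{thm:main}; this must happen, for instance, when a parity condition forces $\Pi_\lambda=0$. We prove its non-vanishing in the situation of the last part of Corollary \ref{cor:ray}, but not for general $\lambda$.
\end{rem}

The proofs follow \cite{sz}, \cite{gp2} and \cite{pao-JGA} in inserting the parametrix of \cite{bs} in (\ref{eqn:projector}). In place of a character formula, we write $\chi_\lambda$ as an average of matrix coefficients. This is the familiar device of coherent states, used for isotypical projections also in \cite{fw}. As in \cite{g2}, the stabilizer is treated as a space of parameters. Two further points make the argument work. The Hessian in the remaining variables is invertible for \emph{every} $h\in G_x$, whatever its centralizer (Lemma \ref{lem:phase}). Moreover, all dependence on $\lambda^\perp$ can be moved into the factor $\chi^L_\lambda$, which is never expanded (Proposition \ref{prop:amplitude}).

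\section{Examples}

We first specialize to $SU(2)$, and then test the constants against exact formulae in two situations excluded in \cite{pao-JGA}. The scalar product is $\ip{Y,Y'}=-\tr(YY')$.

\begin{exmp}
Let $G=SU(2)$ and $\varphi=\varsigma\,\diag(\imath,-\imath)$, with $\varsigma>0$. Then $L=T$, $q=0$, $n=1$, and $G_x$ is finite. For an integer $\nu\ge1$, the representation of dimension $k\nu$ has highest weight $(k\nu-1)\rho$, and $u=k\nu/(2\varsigma)$. Write $h=\diag(e^{\imath\vartheta_h},e^{-\imath\vartheta_h})$. The leading term in Corollary \ref{cor:ray} is
$$
\frac1{2\varsigma}\left(\frac{k\nu}{2\pi\varsigma}\right)^d\sum_{h\in G_x}e^{\imath(k\nu-1)\vartheta_h}\,\widetilde\cK(h;\bv,\bw).
$$
For $h=\pm I_2$ we have $\widetilde\cK=e^{\psi_2(h\bv,\bw)}$. Thus Theorem 1.3 of \cite{gp2} holds for displacements in all directions. For $h\ne\pm I_2$, let $\Gamma_\fn$ be the $2\times2$ matrix of $\|\eta_M\|^2$ relative to $|\eta|^2_\varphi$. Then $B_h=\Gamma_\fn-\imath\cot(\vartheta_h)\,I_2$ and
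\begin{equation}\label{eqn:su2}
\widetilde\cK(h;\bv,\bw)=\frac{2\;e^{\psi_2(h\bv,\bw)+\frac12\Lambda^tB_h^{-1}\Lambda}}{(1-e^{-2\imath\vartheta_h})\,\det^{1/2}(B_h)} .
\end{equation}
At $\bv=\bw=0$ this agrees with Theorem 1.2 of \cite{gp2}, after two numerical adjustments to the version of May 2018. The factor $4\pi$ should be $8\pi$, as in the proof given there, and the factor $1/2$ in the definition of $C(x;j)$ should be omitted.
\end{exmp}

\begin{exmp}
Let $G=U(2)$, $M=\mathbb{P}^1\times\mathbb{P}^1$ and $A=\mathcal{O}(r)\boxtimes\mathcal{O}(1)$ with $r\ge2$, linearized so that $H^0(M,A^{\otimes k})=\mathrm{Sym}^{kr}\mathbb{C}^2\otimes\mathrm{Sym}^k\mathbb{C}^2$. Let $x$ be a point whose coherent states are multiples of $e_1^{kr}\otimes e_2^k$. Then $\varphi=(r,1)$, and $G_x=\{\diag(t,t^{-r})\}$ is a circle, so transversality fails. We have $q=0$, $\vol(T/G_x)=2\pi/|\varphi|$ and $\Gamma_\fn=\frac{r+1}{r-1}I_2$. Formula (\ref{eqn:su2}), with $e^{2\imath\vartheta_h}=t^{r+1}$, gives $\widetilde\cK(h;0,0)=(r-1)/(r-t^{-r-1})$. For fixed $j\ge0$, Corollary \ref{cor:ray} yields
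$$
\Pi_{(kr+j,\,k-j)}(x,x)\sim\left(\frac k\pi\right)^2\frac{r-1}{r^{j+1}},
$$
whereas the order in the transverse case would be $k^{3/2}$. The Clebsch--Gordan coefficients give the exact value
$$
\frac{(kr+1)(k+1)}{r\,\pi^2}\cdot\frac{(kr-k+2j+1)\,(kr)!\,k!}{(kr+j+1)!\,(k-j)!},
$$
which has the same asymptotics.
\end{exmp}

\begin{exmp}\label{exmp:wall}
Let $M=\mathbb{P}^3$ and $A=\mathcal{O}(1)$, with $G=U(2)$ acting on the first factor of $H^0(M,A)=\mathbb{C}^2\otimes\mathbb{C}^2$. Let $x$ correspond to $(e_1\otimes e_1+e_2\otimes e_2)/\sqrt2$. Then $\varphi=(1/2,1/2)$ lies on the wall, $L=G$ has volume $8\pi^3$, $G_x$ is trivial, $q=3$ and $\Gamma=\frac12I_3$. For $\lambda=(k/2+j,k/2-j)$ and $c_0=0$ we have $u=k$, and Corollary \ref{cor:wall} reads
$$
\Pi_\lambda(x,x)=\left(\frac k\pi\right)^3\sqrt{\frac8\pi}\;\frac{(2j+1)^2}{k^{3/2}}\left[e^{-2j^2/k}+O\left(k^{-1/2}\right)\right].
$$
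By Stirling's formula, this matches the value given by Schur--Weyl duality,
$$
\frac{(k+1)(k+2)(k+3)}{\pi^3}\cdot\frac{(2j+1)^2}{k/2+j+1}\binom{k}{k/2+j}\,2^{-k}.
$$
\end{exmp}

\section{Preliminaries}

Below, $R_j$ denotes a smooth function vanishing to order $j$ at the origin. The positive constants $c$ and $C$ may change from line to line.

\subsection{The Szeg\"o kernel in Heisenberg coordinates}\label{sctn:szego}

By \cite{bs} (see also \cite{z}, \cite{sz}), up to a smooth kernel we have
\begin{equation}\label{eqn:fio}
\Pi(y_1,y_2)\equiv\int_0^{+\infty}e^{\imath t\psi(y_1,y_2)}\,s(y_1,y_2,t)\,\dd t .
\end{equation}
The classical symbol $s\sim\sum_{l\ge0}t^{d-l}s_l$ may be taken with support near the diagonal and in $t\ge1$. Furthermore,
\begin{equation}\label{eqn:psi}
\begin{gathered}
s_0(y,y)=\pi^{-d},\qquad\psi(y,y)=0,\qquad\dd_{(y,y)}\psi=(\alpha_y,-\alpha_y),\\
\Im\psi(y_1,y_2)\ge c\,\dist_X(y_1,y_2)^2 .
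\end{gathered}
\end{equation}

Let $x+(\theta,\bv)$ be the point obtained by parallel transport of $x$ along the geodesic from $m$ to $\exp_m(\bv)$, followed by fiber rotation through $\theta$. These are Heisenberg local coordinates in the sense of \cite{sz}. By construction,
\begin{equation}\label{eqn:haction}
h\big(x+(\theta,\bv)\big)=x+(\theta,h\bv)\qquad(h\in G_x).
\end{equation}
By \S3 of \cite{sz},
\begin{equation}\label{eqn:jet}
\imath\,\psi\big(x+(\theta,\bv),x+(\theta',\bw)\big)=\imath(\theta-\theta')-\tfrac12(\theta-\theta')^2+\psi_2(\bv,\bw)+R_3 .
\end{equation}
In these coordinates $\alpha=\dd\theta+\omega(\bv,\dd\bv)+O(\|\bv\|^2)\,\dd\bv$, and $\ip{\Phi,Y}=\ip{\varphi,Y}+2\,\omega(Y_M,\bv)+O(|Y|\,\|\bv\|^2)$. Integrating the vector field (\ref{eqn:lift}) for unit time therefore gives
\begin{equation}\label{eqn:flow}
e^Y\big(x+(\theta,\bv)\big)=x+\big(\theta-\ip{\varphi,Y}-\omega(Y_M,\bv)+R_3,\ \bv+Y_M+R_2\big),
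\end{equation}
with remainders in $(Y,\bv)$; compare Corollary 2.2 of \cite{pao-IJM}. Finally, (\ref{eqn:lift}) and the equivariance of $\Phi$ imply
\begin{equation}\label{eqn:kks}
\omega(Y_M,Y'_M)=\sigma(Y,Y'),\qquad\text{which vanishes if }Y\in\fl .
\end{equation}

\subsection{Matrix coefficients in place of characters}

Let $\tau$ denote the unitary representation of $G$ on $V_\lambda$, and also its differential. For a unit vector $\be\in V_\lambda$, set
\begin{align*}
Q_\be(y_1,y_2)&:=\int_G\ip{\tau(g)\be,\be}\,\Pi(gy_1,y_2)\,\dd g,\\
I_\be(t;y_1,y_2)&:=\int_G\ip{\tau(g)\be,\be}\,e^{\imath t\psi(gy_1,y_2)}\,s(gy_1,y_2,t)\,\dd g .
\end{align*}
Schur's Lemma gives $\chi_\lambda(g)=d_\lambda\int_G\ip{\tau(aga^{-1})\be,\be}\,\dd a$. Since $\Pi$ is $G$-invariant, (\ref{eqn:projector}) becomes
\begin{equation}\label{eqn:average}
\Pi_\lambda(y_1,y_2)=d_\lambda^2\int_GQ_\be(ay_1,ay_2)\,\dd a .
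\end{equation}

In the next two Lemmata, $\gamma\in\ft$ and the unit vector $\be$ are assumed to satisfy
\begin{equation}\label{eqn:eigen}
\tau(\gamma)\,\be=\imath\ip{\lambda,\gamma}\,\be .
\end{equation}
The constants do not depend on $\lambda$, $\gamma$ or $\be$.

\begin{lem}\label{lem:moments}
For every unit vector $\xi\in\fg$ and every $j\ge0$,
$$
\left\|\big(\tau(\xi)-\imath\ip{\gamma,\xi}\big)^j\be\right\|\le C_j\left(|\lambda-\gamma|+\sqrt{1+|\lambda|}\right)^j .
$$
\end{lem}

\begin{proof}
Complete $\xi$ to an orthonormal basis $(\xi_i)$ of $\fg$. The value of the Casimir operator gives
$$
\Delta:=-\sum_i\big(\tau(\xi_i)-\imath\ip{\gamma,\xi_i}\big)^2=|\lambda|^2+2\ip{\lambda,\rho}+2\imath\,\tau(\gamma)+|\gamma|^2 .
$$
On the eigenspace where $\tau(\gamma)=\imath(\ip{\lambda,\gamma}-\delta)$, this equals $|\lambda-\gamma|^2+2\ip{\lambda,\rho}+2\delta$. By the root decomposition of $\xi$, the vector $\be_j:=(\tau(\xi)-\imath\ip{\gamma,\xi})^j\be$ lies in the sum of the eigenspaces with $|\delta|\le C\,j\,|\gamma|$. Each summand of $\Delta$ is non-negative, so
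$$
\|\be_{j+1}\|^2\le\ip{\Delta\be_j,\be_j}\le C_j\left(|\lambda-\gamma|^2+|\lambda|+|\gamma|\right)\|\be_j\|^2 .
$$
Since $|\gamma|\le|\lambda|+1+|\lambda-\gamma|^2$, the claim follows by induction.
\end{proof}

\begin{lem}\label{lem:basic}
For all $N\ge0$, $t\ge1$ and $y_1,y_2\in X$,
$$
|I_\be(t;y_1,y_2)|\le C_N\,t^d\,e^{-c\,t\dist_X(G\cdot y_1,y_2)^2}
\left(1+\frac{|t\,\Phi(y_2)-\gamma|}{|\lambda-\gamma|+\sqrt{t+|\lambda|}}\right)^{-N}.
$$
\end{lem}

\begin{proof}
Put $\varkappa:=|\gamma-t\Phi(y_2)|$, and choose a unit vector $\xi$ with $\ip{\gamma-t\Phi(y_2),\xi}=\varkappa$. Let $\partial$ be the right-invariant vector field on $G$ defined by $\xi$. Write the integrand as $f_1f_2$, with $f_1(g)=\ip{\tau(g)\be,\be}$, and set
$$
\partial_1:=\partial-\imath\ip{\gamma,\xi},\qquad\partial_2:=\partial+\imath\,t\ip{\Phi(y_2),\xi}.
$$
We have $\partial_1^jf_1=(-1)^j\ip{\tau(g)\be,\be_j}$, which is bounded by Lemma \ref{lem:moments}.

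Next, $\partial_2^jf_2=e^{\imath t\psi}(\partial+\imath t\Upsilon)^js$, where $\Upsilon:=\partial\psi+\ip{\Phi(y_2),\xi}$. By (\ref{eqn:lift}) and (\ref{eqn:psi}), $\Upsilon=O(\delta)$ with $\delta:=\dist_X(gy_1,y_2)$, and the derivatives of $\Upsilon$ are bounded. Each term of $(\partial+\imath t\Upsilon)^js$ is thus $O\big(t^d(t\delta)^{j'}t^{j''}\big)$ with $j'+2j''\le j$. The lower bound on $\Im\psi$ gives
$$|\partial_2^jf_2|\le C_j\,t^{d+j/2}e^{-ct\delta^2}.$$
Now integrate over $G$ the identity
$$
(\partial-\imath\varkappa)^N(f_1f_2)=\sum_j\binom Nj\,\partial_1^jf_1\cdot\partial_2^{N-j}f_2 .
$$
The left side gives $(-\imath\varkappa)^NI_\be$. Combining the resulting bound with the one for $N=0$ proves the Lemma.
\end{proof}

As $\Phi$ has no zeros, $\int I_\be\,\dd t$ converges absolutely and uniformly on $X\times X$. The smooth remainder in (\ref{eqn:fio}) contributes $O(|\lambda|^{-\infty})$ to $Q_\be$, because $f_1$ is bounded by one and is a Laplace eigenfunction with eigenvalue $\ge|\lambda|^2$. Hence the distribution $Q_\be$ is a continuous function, (\ref{eqn:average}) holds pointwise, and uniformly
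\begin{equation}\label{eqn:QI}
Q_\be(y_1,y_2)=\int_1^{+\infty}I_\be(t;y_1,y_2)\,\dd t+O(|\lambda|^{-\infty}).
\end{equation}

\subsection{The subgroup $L$ and the Haar measures}

Write $\fn_{\mathbb{C}}=\fn_+\oplus\fn_-$, where $\fn_\pm$ is the sum of the root spaces with $\pm\ip{\varphi,\beta}>0$. In the complexification of $G$, the inverse function theorem gives for small $\eta=\eta_++\eta_-\in\fn$ a factorization
$$
e^\eta=e^{Z_-}\,e^{\kappa(\eta)}\,e^{Z_+},\qquad Z_\pm\in\fn_\pm,\quad\kappa(\eta)\in\fl_{\mathbb{C}},
$$
depending smoothly on $\eta$. By the Baker--Campbell--Hausdorff formula, $\kappa(\eta)$ is the $\fl_{\mathbb{C}}$-component of $\frac12[\eta_+,\eta_-]$, up to $R_3$. Extending the scalar product bilinearly, we have $\ip{\varphi,[\eta_+,\eta_-]}=\ip{\ad_\varphi\eta_+,\eta_-}=\imath|\eta|^2_\varphi$. Therefore
\begin{equation}\label{eqn:kappa}
\imath\ip{\varphi,\kappa(\eta)}=-\tfrac12|\eta|_\varphi^2+R_3(\eta),\qquad
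\kappa^\perp:=\kappa-\ip{\varphi,\kappa}\,\zeta=R_2(\eta).
\end{equation}

Let $V^L_\lambda\subseteq V_\lambda$ be the irreducible $L$-module generated by the highest weight vector, and $P$ the orthogonal projector onto it. Since $\fl$ normalizes $\fn_+$, we have $\tau(\fn_+)P=0$; taking adjoints, $P\tau(\fn_-)=0$. The element $\zeta$ is central in $\fl$ and acts on $V^L_\lambda$ by $\imath\ip{\lambda,\zeta}$. Thus, for $\ell\in L$,
\begin{equation}\label{eqn:trace}
\tr\big(P\,\tau(e^\eta\ell)\big)=e^{\imath\ip{\lambda,\zeta}\ip{\varphi,\kappa(\eta)}}\,
\tr_{V^L_\lambda}\left(e^{\tau(\kappa^\perp(\eta))}\,\tau(\ell)\right).
\end{equation}
The weights of $V^L_\lambda$ have norm $\le|\lambda|$, and have the same component along $\varphi$ as $\lambda$. Conjugating into $\ft$, we deduce
\begin{equation}\label{eqn:norm}
\big\|\tau(Z)|_{V^L_\lambda}\big\|\le|\lambda^\perp|\,|Z|\qquad(Z\in\fl,\ Z\perp\varphi).
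\end{equation}

We parametrize neighborhoods of $L$ in $G$, and of $G_x$ in $L$, by
$$
g=e^\eta\,\ell,\qquad\ell=e^{\vartheta\zeta+\xi}\,h\qquad(\eta\in\fn,\ \vartheta\in\mathbb{R},\ \xi\in\fq,\ h\in G_x).
$$
Then $\dd g=\mathcal{V}_1(\eta)\,\dd\eta\,\dd\ell$ and $\dd\ell=\mathcal{V}_2(\vartheta,\xi)\,\dd\vartheta\,\dd\xi\,\dd h$, with smooth densities satisfying
\begin{equation}\label{eqn:haar}
\mathcal{V}_1(0)=\frac1{\vol_\varphi(G/L)},\qquad\mathcal{V}_2(0)=\frac1{|\varphi|\,\vol(L/G_x)} .
\end{equation}
Here $\vol_\varphi$ refers to $|\cdot|_\varphi$, that is, to half the Kirillov--Kostant--Souriau form. The symplectic volume of a coadjoint orbit (\S7.5 of \cite{bgv}) is, in this normalization,
$$\vol_\varphi(G/L)=\pi^n\prod_{\ip{\varphi,\beta}>0}\frac{\ip{\varphi,\beta}}{\ip{\rho,\beta}}.$$
The Weyl dimension formulae for $G$ and $L$ then give
\begin{equation}\label{eqn:dimension}
d_\lambda/d^L_\lambda=(u/\pi)^n\,\vol_\varphi(G/L)\,\mathcal{R}_\lambda .
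\end{equation}

\subsection{A stationary phase lemma}

We need a form of the stationary phase expansion whose remainder is integrable in one parameter and polynomially bounded in another. Write $W=(z,\xi,p)\in\mathbb{R}^D\times\mathbb{R}^q\times\mathbb{R}^{4d}$ and $\ip{W}:=(1+|W|^2)^{1/2}$. Call a finite sum $\sum_{k\in\mathbb{Z}}u^k\,a_k(W)$ \emph{admissible} if every $a_k$ is smooth with compact support, and $a_k=R_{3k}$ for $k>0$.

\begin{lem}\label{lem:sp}
Let $F=F_2+R_3$ be smooth near the origin, where $F_2$ is a complex quadratic form. Assume that
$$
\Re F\le0,\qquad\det\partial_z^2F_2\ne0,\qquad\Re F_2(z,\xi,0)\le-c\,|\xi|^2 .
$$
Let $z_c(\xi,p)$ be the complex critical point of $F_2(\cdot,\xi,p)$, and put
$$
\mathcal{G}(\xi,p):=(2\pi)^{D/2}\,{\det}^{-1/2}(-\partial_z^2F_2)\;e^{F_2(z_c,\xi,p)} .
$$
There is $\delta>0$, depending only on $F$, with the following property. For any admissible sum supported in $|W|<\delta$, set
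$$
\mathcal{I}_\eps(\xi,p):=\int e^{F(\eps W)/\eps^2}\sum_k\eps^{-2k}a_k(\eps W)\,\dd z .
$$
Then there are polynomials $P_j(\xi,p)$ of degree $\le3j$ and parity $(-1)^j$, with $P_0=a_0(0)$, such that for $0<\eps\le1$ and $|p|\le C\eps^{-1/3}$
\begin{gather}
\int\Big|\mathcal{I}_\eps-\sum_{j<N}\eps^jP_j\,\mathcal{G}\Big|\,\dd\xi\le C_N\,\eps^N\ip{p}^{3N+D+q},\label{eqn:sp1}\\
\int|\xi|^l\,|P_j\,\mathcal{G}|\,\dd\xi\le C_{j,l}\,\ip{p}^{l+3j+D+q}.\label{eqn:sp2}
\end{gather}
The constants and $\delta$ are uniform in compact families of data. If the data depend smoothly on a parameter, so do $\mathcal{G}$ and the $P_j$.
\end{lem}

\begin{proof}
Write the integrand as $f_\eps=e^{F^\eps}a^\eps$. By Taylor's formula, $F^\eps(W)$ is a sum of terms $W^I\,b(\eps W)$ with $|I|=2$ and $b$ smooth. For $k>0$, $\eps^{-2k}a_k(\eps W)$ is likewise a sum of terms $\eps^k\,W^I\,b(\eps W)$ with $|I|=3k$. Hence $f_\eps(W)$ is smooth up to $\eps=0$. Moreover $\partial_\eps^jf_\eps=e^{F^\eps}b_j^\eps$, where every $z$-derivative of $b^\eps_j$, of any order $\ge0$, is $O(M_j)$ with
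$$
M_j:=\ip{W}^{3j}\big(1+\eps\ip{W}^3\big)^K .
$$
Here $K\ge0$ is an upper bound for the indices $k$. At $\eps=0$, $b^0_j$ is a polynomial of degree $\le3j$. Its parity is $(-1)^j$, because $f_{-\eps}(-W)=f_\eps(W)$.

On $\eps|W|<\delta$ we have $|F^\eps-F_2|\le C\delta|W|^2$ and $|\partial_zF^\eps-\partial_zF_2|\le C\delta|W|$, and the $z$-derivatives of $F^\eps$ of order $\ge2$ are bounded. Choose $C_1$ large, then $C_2$ large, then $\delta$ small. The hypotheses on $F_2$ give
\begin{align}
|\partial_zF^\eps|&\ge c\,\ip{W}&&\text{if }|z|\ge C_1\ip{(\xi,p)},\label{eqn:region1}\\
\Re F^\eps&\le-c\,|W|^2&&\text{if }|z|\le2C_1\ip{(\xi,p)}\text{ and }|\xi|\ge C_2\ip{p}.\label{eqn:region2}
\end{align}
Let $\varrho$ be a fixed bump function of $z/\ip{(\xi,p)}$, equal to $1$ for $|z|\le C_1\ip{(\xi,p)}$ and to $0$ for $|z|\ge2C_1\ip{(\xi,p)}$. The operator $\mathcal{L}:=|\partial_zF^\eps|^{-2}\,\overline{\partial_zF^\eps}\cdot\partial_z$ fixes $e^{F^\eps}$. By (\ref{eqn:region1}), its coefficients and all their $z$-derivatives are $O(\ip{W}^{-1})$ on the support of $1-\varrho$.

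For $R\ge1$, set $\mathcal{J}_{j,R}^\eps:=\int e^{-|z|^2/R}\,\partial_\eps^jf_\eps\,\dd z$, and split this integral by means of $\varrho$. In the part containing $1-\varrho$, integrate by parts $l'$ times with $\mathcal{L}$. In the other part, use $\Re F^\eps\le0$ and (\ref{eqn:region2}). For every $l'$ we obtain, uniformly in $R$ and $\eps\in[0,1]$,
$$
|\mathcal{J}^\eps_{j,R}|\le C\int M_j\left(\mathbf{1}_{\{|W|\le C_3\ip{p}\}}+\ip{W}^{-l'}\right)\dd z .
$$
If $\eps\ip{p}^3$ is bounded, it follows that
\begin{equation}\label{eqn:Jbound}
\int|\xi|^l\,|\mathcal{J}^\eps_{j,R}|\,\dd\xi\le C\,\ip{p}^{l+3j+D+q}.
\end{equation}

At $\eps=0$ the integral is Gaussian. Completing the square and letting $R\to+\infty$, which is possible since $\partial_z^2F_2$ is invertible, we find $\mathcal{J}^0_{j,R}\to j!\,P_j\,\mathcal{G}$, where
$$
P_j:=\frac1{j!}\left[\exp\left(-\tfrac12\big\langle(\partial_z^2F_2)^{-1}\partial_z,\partial_z\big\rangle\right)b_j^0\right](z_c,\xi,p).
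$$
As $z_c$ is linear in $(\xi,p)$, $P_j$ has the stated degree and parity. Finally, apply Taylor's formula with integral remainder to $\eps\mapsto\mathcal{J}^\eps_{0,R}$, use (\ref{eqn:Jbound}), and let $R\to+\infty$. Fatou's Lemma gives (\ref{eqn:sp1}) and (\ref{eqn:sp2}). The last assertions follow from the estimates and formulae just obtained.
\end{proof}

\begin{rem}\label{rem:regularize}
By the same continuity, $\mathcal{G}=\lim_{R\to\infty}\int e^{F_2-E(z)/R}\,\dd z$ for any real quadratic form $E\ge0$ such that $E(z)-\Re F_2(z,0,0)$ is positive definite.
\end{rem}

\subsection{Localization near the stabilizer}

Assume (\ref{eqn:range}), and put $x_1:=x+\bv/\sqrt u$, $x_2:=x+\bw/\sqrt u$. Both points are within $O(u^{-1/3})$ of $x$.

\begin{prop}\label{prop:local}
For any sufficiently small $\delta>0$ there is a bump function $\varrho(r,\vartheta,\eta,b,\xi)$ on $\mathbb{R}^2\times\fn^2\times\fq$, supported in the ball of radius $\delta/2$ and equal to $1$ near the origin, such that up to $O(u^{-\infty})$
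\begin{multline}\label{eqn:local}
\Pi_\lambda(x_1,x_2)\equiv\frac{u\,d_\lambda^2}{d^L_\lambda}\int
\tr\big(P\,\tau(e^\eta\ell)\big)\;e^{\imath u(1+r)\,\psi(e^\eta\ell e^bx_1,\,e^bx_2)}\\
\cdot s\big(e^\eta\ell e^bx_1,e^bx_2,u(1+r)\big)\;\varrho\;\mathcal{V}_1(\eta)\,\mathcal{V}_1(-b)\;\dd r\,\dd\eta\,\dd b\,\dd\ell ,
\end{multline}
where $\ell=e^{\vartheta\zeta+\xi}h$.
\end{prop}

\begin{proof}
Let $Q:=\sum_\be Q_\be$, where $\be$ runs over an orthonormal basis of $V^L_\lambda$. By (\ref{eqn:average}),
$$
\Pi_\lambda(x_1,x_2)=\frac{d_\lambda^2}{d^L_\lambda}\int_GQ(ax_1,ax_2)\,\dd a .
$$
Since $P$ commutes with $L$, the integrand depends only on the coset $La$. In the chart $b\mapsto Le^b$, the invariant measure on $L\backslash G$ is $\mathcal{V}_1(-b)\,\dd b$. We insert (\ref{eqn:QI}), noting that $d_\lambda$ grows at most polynomially in $u$.

Each $\be$ satisfies (\ref{eqn:eigen}) with $\gamma=\ip{\lambda,\zeta}\varphi$, and $|\lambda-\gamma|\le u^{3/4}$. The function $|t'\Ad_a\varphi-\varphi|/(1+t')$ is continuous on the compact space $[0,+\infty]\times(L\backslash G)$, and vanishes only at $(1,L)$. So if $(t/u,La)$ stays outside a fixed neighborhood of $(1,L)$, then $|t\,\Phi(ax_2)-\gamma|\ge c\,(t+u)$ for large $u$. By Lemma \ref{lem:basic}, $I_\be(t;ax_1,ax_2)=O((t+u)^{-\infty})$ there. We may therefore set $t=u(1+r)$ and $a=e^b$, and insert a cut-off in $(r,b)$ with arbitrarily small fixed support.

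Now fix a cut-off in $(\eta,\vartheta,\xi)$, and choose the one in $(r,b)$ with much smaller support. Where the former differs from $1$, the element $g$ stays away from $G_x$, so $\dist_X(ge^bx_1,e^bx_2)\ge c$. By (\ref{eqn:psi}), this region contributes $O(u^{-\infty})$.
\end{proof}

\section{The proofs}

\subsection{Theorem \ref{thm:decay}}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Use (\ref{eqn:average}) and (\ref{eqn:QI}) with $\be$ the highest weight vector, and apply Lemma \ref{lem:basic} with $\gamma=\lambda$ to the pair $(ax,ay)$. The function $|\Phi|$ lies between two positive constants. Hence, for $C_1$ large and $t\notin[|\lambda|/C_1,C_1|\lambda|]$, we have $|t\,\Phi(ay)-\lambda|\ge c\,(t+|\lambda|)$. This range of $t$ contributes $O(|\lambda|^{-\infty})$.

Let $\delta_1$ and $\delta_2$ be the two distances in the statement. Then $\dist_X(G\cdot ax,ay)=\delta_1$ and $|t\,\Phi(ay)-\lambda|\ge|\lambda|\,\delta_2$. For the remaining values of $t$, therefore,
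$$
|I_\be(t;ax,ay)|\le C_N\,|\lambda|^d\,e^{-c|\lambda|\delta_1^2}\,\big(1+|\lambda|^{1/2}\delta_2\big)^{-N}=O\big(|\lambda|^{d-N\epsilon}\big).
$$
Since $N$ is arbitrary and $d_\lambda$ grows polynomially, the Theorem follows.
\end{proof}

\subsection{Theorem \ref{thm:main}}

We shall bring (\ref{eqn:local}) to the form of Lemma \ref{lem:sp}, with $h\in G_x$ as a parameter and
$$
z=(r,\vartheta,\eta,b),\qquad D=4n+2,\qquad p=(\bv,\bw),\qquad W=(z,\xi,p).
$$
For small $W$, define
\begin{align*}
\Psi(h;W)&:=\psi\left(e^\eta\,e^{\vartheta\zeta+\xi}\,h\,e^b(x+\bv),\ e^b(x+\bw)\right),\\
F(h;W)&:=\imath\,\vartheta+\imath\ip{\varphi,\kappa(\eta)}+\imath\,(1+r)\,\Psi(h;W).
\end{align*}

\subsubsection{The amplitude}

\begin{prop}\label{prop:amplitude}
For every $N''$ there is an admissible sum $\sum_ku^ka_k(h;W)$, smooth in $h$, supported in $|W|<\delta$, with $a_k$ independent of $\lambda$ and $a_0(h;0)=1$, such that in the range (\ref{eqn:range})
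\begin{multline*}
\Pi_\lambda(x_1,x_2)=\frac{\mathcal{C}_\lambda}{2\pi^{2n+1}}\int_{G_x}\int_\fq\chi^L_\lambda(e^{\eps\xi}h)\\
\cdot\left[\int e^{F(h;\eps W)/\eps^2}\sum_k\eps^{-2k}a_k(h;\eps W)\,\dd z\right]\dd\xi\,\dd h+O(u^{-N''}),
\end{multline*}
where $\eps=u^{-1/2}$.
\end{prop}

\begin{proof}
We first work with unscaled variables, so that $p$ stands for the coordinates of $(x_1,x_2)$. These tend to $0$, so a cut-off in $p$ may be inserted freely.

For $Z\in\fl_{\mathbb{C}}$, let $\partial_Z$ be the corresponding right-invariant vector field on $L$. Expand the exponential inside the trace in (\ref{eqn:trace}). By (\ref{eqn:kappa}) and (\ref{eqn:norm}), the operator $\tau(\kappa^\perp)$ has norm $\le Cu^{3/4}|\eta|^2$ on $V^L_\lambda$, while the scalar factor in (\ref{eqn:trace}) is $O(e^{-cu|\eta|^2})$. The remainder after $N'$ terms is thus at most
$$
C\,d^L_\lambda\,\big(u^{3/4}|\eta|^2\big)^{N'}e^{Cu^{3/4}|\eta|^2-cu|\eta|^2}=O\big(d^L_\lambda\,u^{-N'/4}\big).
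$$
In other words,
\begin{equation}\label{eqn:taylor}
\tr\big(P\tau(e^\eta\ell)\big)=e^{\imath(u+c_0)\ip{\varphi,\kappa(\eta)}}\sum_{j<N'}\frac1{j!}\,\big(\partial_{\kappa^\perp(\eta)}^j\chi^L_\lambda\big)(\ell)+O\big(d^L_\lambda u^{-N'/4}\big).
\end{equation}
We also replace $s$ by the first $N'$ terms of its expansion. All other factors in (\ref{eqn:local}) are bounded by a fixed power of $u$. So, for $N'$ large, the total error is $O(u^{-N''})$.

Next we integrate by parts on $L$, to remove all derivatives from $\chi^L_\lambda$. The $j$-th term of (\ref{eqn:taylor}) then acts on the amplitude by $(-\mathcal{D})^j/j!$, where
$$
\mathcal{D}:=\partial_{\kappa^\perp(\eta)}+\imath\,u\,(1+r)\,\big(\partial_{\kappa^\perp(\eta)}\Psi\big).
$$
If $Z\in\fl$ and $Z\perp\varphi$, then at $W=0$, for every $h$, we have $\partial_Z\Psi=\alpha(Z_X(x))=-\ip{\varphi,Z}=0$. Since $\kappa^\perp=R_2(\eta)$, it follows that $\partial_{\kappa^\perp}\Psi=R_3(W)$. Also, in the coordinates $(h,W)$, the coefficients of the vector field $\partial_{\kappa^\perp}$ are $R_2(W)$. Hence $\mathcal{D}$ maps admissible sums to admissible sums, and every sum in its image vanishes at $W=0$.

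Finally, $\chi^L_\lambda(\ell)=e^{\imath(u+c_0)\vartheta}\chi^L_\lambda(e^\xi h)$. The exponentials containing $u$ combine to $e^{uF}$, and those containing $c_0$ go into the amplitude. By (\ref{eqn:psi}) and (\ref{eqn:haar}), we arrive at
$$
\frac{u\,d_\lambda^2}{d^L_\lambda}\cdot\frac{(u/\pi)^d}{\vol_\varphi(G/L)^2\,|\varphi|\,\vol(L/G_x)}
\int\chi^L_\lambda(e^\xi h)\,e^{uF}\sum_ku^ka_k\;\dd z\,\dd\xi\,\dd h ,
$$
with $a_0(h;0)=1$. Rescaling $(z,\xi)$ by $\eps$ produces the factor $u^{-2n-1-q/2}$. By (\ref{eqn:dimension}), the constant in front becomes $\mathcal{C}_\lambda/(2\pi^{2n+1})$.
\end{proof}

\begin{rem}\label{rem:stable}
After rescaling, a term $u^kR_l$ vanishes to order $l-2k$ in $\eps$. The operator $\mathcal{D}$ raises this order by at least one, and $s_l$ enters with order $2l$. Thus the Taylor coefficient of $\eps^j$ in the rescaled amplitude is independent of $N'$ as soon as $N'>j$.
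\end{rem}

\subsubsection{The phase}

Some bookkeeping is easier with the Weyl operators. For $\by\in T_mM$ and $h\in G_x$, define unitary operators on $L^2(T_mM)$ by
$$
(\cW(\by)f)(\bv):=e^{-\imath\omega(\by,\bv)}f(\bv+\by),\qquad(\cU_hf)(\bv):=f(h\bv),
$$
and let $k_\bw:=e^{\psi_2(\cdot,\bw)}$. Direct substitution gives
\begin{equation}\label{eqn:weyl}
\begin{gathered}
\cW(\by)\cW(\by')=e^{\imath\omega(\by,\by')}\,\cW(\by+\by'),\qquad\cW(\by)\,\cU_h=\cU_h\,\cW(h\by),\\
\cW(\by)k_\bw=e^{-\imath\omega(\by,\bw)}k_{\bw-\by},\qquad\big(\cU_h\cW(Y_M)k_\bw\big)(\bv)=e^{\cS(Y;h\bv,\bw)} .
\end{gathered}
\end{equation}

\begin{lem}\label{lem:phase}
We have $F=F_2+R_3$, where
\begin{multline}\label{eqn:F2a}
F_2=-\imath\,r\vartheta-\tfrac12\vartheta^2-\tfrac12|\eta|_\varphi^2-\imath\,\omega(b_M,\bv-\bw)\\
+\cS\big(\vartheta\zeta+\xi+\eta;\,h(\bv+b_M),\,\bw+b_M\big).
\end{multline}
In terms of $\eta':=\eta+hb-b$,
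\begin{multline}\label{eqn:F2b}
F_2=-\imath\,r\vartheta-\tfrac12\vartheta^2-\tfrac12|\eta'+b-hb|_\varphi^2-\imath\,\sigma(\eta',b+hb)-\imath\,\sigma(b,hb)\\
+\cS(\vartheta\zeta+\xi+\eta';h\bv,\bw).
\end{multline}
The hypotheses of Lemma \ref{lem:sp} hold for every $h\in G_x$.
\end{lem}

\begin{proof}
Put $Y:=\vartheta\zeta+\xi+\eta$ and $\bv':=h(\bv+b_M)$. We apply (\ref{eqn:haction}) and (\ref{eqn:flow}) to each group element in turn, using (\ref{eqn:kks}) and $\ip{\varphi,Y}=\vartheta$. The two arguments of $\psi$ in $\Psi$ then have coordinates
\begin{gather*}
\big(-\vartheta-\omega(b_M,\bv)-\omega(Y_M,\bv')+R_3,\ \bv'+Y_M+R_2\big),\\
\big(-\omega(b_M,\bw)+R_3,\ \bw+b_M+R_2\big).
\end{gather*}
By (\ref{eqn:jet}),
$$
\imath\Psi=-\imath\vartheta-\tfrac12\vartheta^2-\imath\,\omega(b_M,\bv-\bw)+\cS(Y;\bv',\bw+b_M)+R_3 .
$$
Together with (\ref{eqn:kappa}), this gives (\ref{eqn:F2a}).

The exponential of the last two terms of (\ref{eqn:F2a}) is the value at $\bv$ of the function $\cW(b_M)\,\cU_h\,\cW(Y_M)\,\cW(-b_M)\,k_\bw$. By (\ref{eqn:weyl}) and (\ref{eqn:kks}), the operator applied to $k_\bw$ equals
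$$
e^{\imath\sigma(hb,\eta)-\imath\sigma(hb+\eta,b)}\;\cU_h\,\cW\big((Y+hb-b)_M\big).
$$
Substituting $\eta=\eta'+b-hb$ gives (\ref{eqn:F2b}).

Near the origin $\Re F\le0$, by (\ref{eqn:psi}) and (\ref{eqn:kappa}). For $p=0$,
\begin{equation}\label{eqn:realpart}
-2\,\Re F_2=\vartheta^2+\|(\vartheta\zeta+\xi+\eta')_M\|^2+|\eta|^2_\varphi\ \ge\ c\,\big(\vartheta^2+|\xi|^2+|\eta'|^2+|\eta|^2\big),
\end{equation}
because $Y\mapsto Y_M$ is injective on $\fq\oplus\fn$.

It remains to check the Hessian. Write $\partial_z^2F_2=-S_1+\imath S_2$, with $S_1\ge0$ and $S_2$ real symmetric. If a complex vector $z$ is in its kernel, then $\overline z^{\,t}S_1z=0$, whence $S_1z=S_2z=0$. We may thus suppose $z$ real. By (\ref{eqn:realpart}), $\vartheta=0$ and $\eta=\eta'=0$, so that $hb=b$. At such a point, with $\xi=p=0$, the derivatives of (\ref{eqn:F2b}) in $\vartheta$ and $\eta'$ are $-\imath r$ and $-2\imath\,\sigma(\cdot,b)$. Both vanish, and $\sigma$ is non-degenerate on $\fn$. Hence $z=0$.
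\end{proof}

\begin{lem}\label{lem:gaussian}
The function $\mathcal{G}$ associated with $F(h;\cdot)$ is $2\pi^{2n+1}\,\cK(h;\xi,\bv,\bw)$. In particular, $\cK$ is smooth in $h$. Moreover,
\begin{multline}\label{eqn:Kdouble}
\cK(h;\xi,\bv,\bw)=\pi^{-2n}\int_\fn e^{-\imath\omega(b_M,\bv-\bw)}\\
\cdot\left[\int_\fn e^{-\frac12|\eta|_\varphi^2+\cS(\xi+\eta;\,h(\bv+b_M),\,\bw+b_M)}\,\dd\eta\right]\dd b .
\end{multline}
For fixed $\bv,\bw$, the inner integral is $O\big(e^{-c(|\xi|^2+|b|^2)}\big)$, uniformly in $h$.
\end{lem}

\begin{proof}
In (\ref{eqn:F2b}), split $b=b^0+b^1$ and $\eta'=\eta^0+\eta^1$, where $b^0,\eta^0$ are fixed by $h$ and $b^1,\eta^1\in\fn_h$. The variables $r$ and $b^0$ occur only in $-\imath r\vartheta-2\imath\,\sigma(\eta^0,b^0)$. By (\ref{eqn:realpart}), the real part of $F_2$ is negative definite in the other components of $z$. Apply Remark \ref{rem:regularize} with $E=r^2+|b^0|^2_\varphi$. By Fourier inversion, integration in $(r,\vartheta,b^0,\eta^0)$ sets $\vartheta=0$, $\eta^0=0$ and gives the factor $2\pi\cdot\pi^{2(n-n_h)}$.

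The integral in $b^1$ factors over the complex coordinates of $\fn_h$. For a coordinate with eigenvalue $e^{\imath\theta}$, the third, fourth and fifth terms of (\ref{eqn:F2b}) add up to
$$
-\tfrac12|\eta|^2-(1-e^{-\imath\theta})\,|b|^2-\overline\eta\,b+e^{-\imath\theta}\,\eta\,\overline b\qquad(\eta,b\in\mathbb{C}).
$$
The integral of the exponential of this expression over $b\in\mathbb{C}$ is
$$
\frac\pi{1-e^{-\imath\theta}}\,\exp\left(-\frac12\cdot\frac{1+e^{-\imath\theta}}{1-e^{-\imath\theta}}\,|\eta|^2\right)
=\frac\pi{1-e^{-\imath\theta}}\;e^{\frac\imath2\cot(\theta/2)|\eta|^2}.
$$
Comparison with (\ref{eqn:K}) gives $\mathcal{G}=2\pi^{2n+1}\cK$.

To bound the inner integral in (\ref{eqn:Kdouble}), let $f(\eta;\xi,b)$ be the restriction of $F_2$ to $r=\vartheta=0$, $p=0$. It suffices to show that the critical value $f_c(\xi,b)$ of $f$ in $\eta$ has negative definite real part; uniformity follows from the compactness of $G_x$. If $\eta_1+\imath\eta_2$ is the critical point, in the complexification of the real space $\fn$, then
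$$f_c(\xi,b)=f(\eta_1;\xi,b)+f(\eta_2;0,0).$$
Both terms have real part $\le0$. If $\Re f_c=0$, then (\ref{eqn:realpart}) gives $\eta_1=\eta_2=0$, $\xi=0$ and $hb=b$. Criticality now reads $\sigma(\cdot,b)=0$, so $b=0$, as required.

Finally, apply Remark \ref{rem:regularize} to (\ref{eqn:F2a}) with $E=r^2+|b|_\varphi^2$. By continuity of the Gaussian formula, the two regularizing terms may be removed one after the other. Removing the one in $r$ sets $\vartheta=0$ and gives $2\pi$. Removing the one in $b$ gives (\ref{eqn:Kdouble}), by dominated convergence.
\end{proof}

\subsubsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:phase}, Lemma \ref{lem:sp} applies to the compact family $F(h;\cdot)$, $h\in G_x$, and provides $\delta$. With this $\delta$ we use Propositions \ref{prop:local} and \ref{prop:amplitude}. Since $\mathcal{R}_\lambda\to1$, we have $\mathcal{C}_\lambda\ge c\,u^{d-q/2}$. For $N''$ large, the error $O(u^{-N''})$ is therefore absorbed in the stated remainder.

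Expand the inner integral of Proposition \ref{prop:amplitude} by (\ref{eqn:sp1}), and substitute $\mathcal{G}=2\pi^{2n+1}\cK$. As $|\chi^L_\lambda|\le d^L_\lambda$ and $D+q=4n+2+q\le2\dim G$, the remainder is $O(\mathcal{C}_\lambda\,d^L_\lambda\,E_N)$. The polynomials $P_j$ are determined by $F$ and the $a_k$, so they do not depend on $\lambda$. By Remark \ref{rem:stable}, they do not depend on $N$ either.

If $x$ varies in a compact set as in the statement, then in local frames the phases and amplitudes vary continuously in the $\mathcal{C}^\infty$ topology. The lower bounds used in Proposition \ref{prop:local} are uniform by compactness. Hence so are all the estimates.
\end{proof}

\subsection{Corollaries \ref{cor:ray} and \ref{cor:wall}}

\begin{proof}[Proof of Corollary \ref{cor:ray}]
Take $\lambda=k\nu+\mu$ and $c_0=\ip{\mu,\zeta}$. Then $u=ku_0$, $\lambda^\perp$ is constant, and $\mathcal{R}_\lambda$ is a polynomial in $1/u$ with constant term $1$. The weight $\nu$ is orthogonal to the roots of $L$. Hence $\chi^L_\nu$ is one-dimensional, $\mu$ is dominant for $L$, and $d^L_\lambda=d^L_\mu$. Since $\nu\perp\fq$,
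$$
\chi^L_\lambda\big(e^{\xi/\sqrt u}h\big)=\chi^L_\nu(h)^k\,\chi^L_\mu\big(e^{\xi/\sqrt u}h\big).
$$
Expand the last factor in $\xi/\sqrt u$, bounding the remainders by (\ref{eqn:sp2}). The function $\cK$ is a non-zero multiple of the exponential of a quadratic form in $(\xi,\bv,\bw)$, and is integrable in $\xi$. Integration in $\xi$ thus turns a polynomial times $\cK$ into a polynomial times $\widetilde\cK$, preserving parity and not increasing the degree. This proves the expansion.

As $\nu\perp\fg_x$, the character $\chi^L_\nu$ is trivial on the identity component of $G_x$, so it has finite order on $G_x$. It remains to prove that $\int_{G_x}\widetilde\cK(h;\bv,\bv)\,\dd h>0$. Set
$$
\mathcal{Q}(\bv,\bw):=\pi^{-n}\int_{G_x}\int_\fq\int_\fn e^{-\frac12|\eta|^2_\varphi+\cS(\xi+\eta;h\bv,\bw)}\,\dd\eta\,\dd\xi\,\dd h .
$$
By Lemma \ref{lem:gaussian} and Fubini's Theorem,
\begin{equation}\label{eqn:positive}
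\int_{G_x}\widetilde\cK(h;\bv,\bv)\,\dd h=\pi^{-n}\int_\fn\mathcal{Q}(\bv+b_M,\bv+b_M)\,\dd b .
\end{equation}

We claim that the kernel $\mathcal{Q}$ is positive semidefinite. Consider the operators
$$
\mathcal{P}_1:=\int_{G_x}\cU_h\,\dd h,\quad
\mathcal{P}_2:=\pi^{-n}\int_\fn e^{-\frac12|\eta|_\varphi^2}\,\cW(\eta_M)\,\dd\eta,\quad
\mathcal{P}_{3,R}:=\int_\fq e^{-|\xi|^2/R}\,\cW(\xi_M)\,\dd\xi .
$$
The first is an orthogonal projector. So is the second: it is von Neumann's projector (see \S1.5 of \cite{fo}), and $\mathcal{P}_2^2=\mathcal{P}_2$ follows from (\ref{eqn:weyl}), (\ref{eqn:kks}) and
$$
\int_\fn e^{-\frac12|\eta|_\varphi^2-\frac12|\eta'-\eta|_\varphi^2+\imath\sigma(\eta,\eta')}\,\dd\eta=\pi^n\,e^{-\frac12|\eta'|^2_\varphi}.
$$
The third is non-negative, because $\xi\mapsto\cW(\xi_M)$ is a unitary representation of the vector group $\fq$ and a Gaussian has positive Fourier transform. The three operators commute, by (\ref{eqn:weyl}), (\ref{eqn:kks}) and the $G_x$-invariance of $\fq$, $\fn$ and their norms. Hence their product is non-negative. They preserve the closed span of the $k_\bw$, on which $f(\bv)=\pi^{-d}\ip{f,k_\bv}_{L^2}$. Consequently
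$$
\mathcal{Q}(\bv,\bw)=\lim_{R\to+\infty}\pi^{-d}\,\big\langle\mathcal{P}_1\mathcal{P}_2\mathcal{P}_{3,R}\,k_\bw,\,k_\bv\big\rangle_{L^2},
$$
which proves the claim.

The integrand defining $\mathcal{Q}(0,\bw)$ does not depend on $h$. Thus $\mathcal{Q}(0,\bw)$ is a single Gaussian integral, and never vanishes. The Cauchy--Schwarz inequality $|\mathcal{Q}(0,\bw)|^2\le\mathcal{Q}(0,0)\,\mathcal{Q}(\bw,\bw)$ shows that $\mathcal{Q}(\bw,\bw)>0$ for every $\bw$. Hence (\ref{eqn:positive}) is strictly positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wall}]
Let $\rho_L$ be the half-sum of the positive roots of $L$. The Kirillov character formula for $L$ (Chapter 8 of \cite{bgv}) states that
$$
\mathsf{j}(Z)\,\chi^L_\lambda(e^Z)=d^L_\lambda\int_Le^{\imath\ip{\Ad_\ell(\lambda+\rho_L),Z}}\,\dd\ell\qquad(Z\in\fl).
$$
Here $\mathsf{j}$ is the invariant function whose restriction to $\ft$ is the product of $\sin(\ip{\beta,Z}/2)/(\ip{\beta,Z}/2)$ over the positive roots of $L$. In particular, $|\mathsf{j}(Z)-1|\le C|Z|$. For $\xi\in\fq$ we obtain, uniformly in $\lambda$,
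$$
\chi^L_\lambda\big(e^{\xi/\sqrt u}\big)=d^L_\lambda\left[\int_Le^{\imath\ip{\Ad_\ell\lambda^\perp,\xi}/\sqrt u}\,\dd\ell+O\left(\frac{|\xi|}{\sqrt u}\right)\right].
$$
On the other hand, $\cK(1;\xi,\bv,\bv)=\exp\big(-\imath\ip{\widehat\bv,\xi}-\frac12\ip{\Gamma\xi,\xi}\big)$. Insert both expressions in Theorem \ref{thm:main} with $N=1$. The Gaussian integral in $\xi$ gives the stated formula.
\end{proof}

\begin{thebibliography}{BGV}

\bibitem[BGV]{bgv} N. Berline, E. Getzler, M. Vergne, {\em Heat kernels and Dirac operators}, Grundlehren Math. Wiss. \textbf{298}, Springer, Berlin, 1992

\bibitem[BSZ]{bsz} P. Bleher, B. Shiffman, S. Zelditch, {\em Universality and scaling of correlations between zeros on complex manifolds}, Invent. Math. \textbf{142} (2000), 351--395

\bibitem[BS]{bs} L. Boutet de Monvel, J. Sj\"ostrand, {\em Sur la singularit\'e des noyaux de Bergman et de Szeg\"o}, Ast\'erisque \textbf{34--35} (1976), 123--164

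\bibitem[F]{fo} G. B. Folland, {\em Harmonic analysis in phase space}, Ann. of Math. Stud. \textbf{122}, Princeton University Press, 1989

\bibitem[FW]{fw} C. Franks, M. Walter, {\em Minimal length in an orbit closure as a semiclassical limit}, arXiv:2004.14872

\bibitem[G1]{g1} A. Galasso, {\em Equivariant asymptotics of Szeg\"o kernels under Hamiltonian $SU(2)\times S^1$-actions}, arXiv:2002.10914

\bibitem[G2]{g2} A. Galasso, {\em Scaling limits for equivariant Szeg\H{o} kernels near a singular point of the moment map and applications to K\"ahler reduction}, arXiv:2611.30311

\bibitem[GP1]{gp1} A. Galasso, R. Paoletti, {\em Equivariant asymptotics of Szeg\"o kernels under Hamiltonian $U(2)$ actions}, arXiv:1802.05644

\bibitem[GP2]{gp2} A. Galasso, R. Paoletti, {\em Equivariant asymptotics of Szeg\"o kernels under Hamiltonian $SU(2)$-actions}, arXiv:1805.00637

\bibitem[GS]{gs} V. Guillemin, S. Sternberg, {\em Homogeneous quantization and multiplicities of group representations}, J. Funct. Anal. \textbf{47} (1982), 344--380

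\bibitem[H]{h} L. H\"ormander, {\em The analysis of linear partial differential operators I}, second edition, Springer, Berlin, 1990

\bibitem[K]{ku} G. Kuperberg, {\em Random words, quantum statistics, central limits, random matrices}, arXiv:math/9909104

\bibitem[MZ]{mz} X. Ma, W. Zhang, {\em Bergman kernels and symplectic reduction}, Ast\'erisque \textbf{318} (2008)

\bibitem[P1]{pao-JSG} R. Paoletti, {\em Scaling limits for equivariant Szeg\"o kernels}, J. Symplectic Geom. \textbf{6} (2008), 9--32; Corrigendum, ibid. \textbf{11} (2013), 317--318

\bibitem[P2]{pao-IJM} R. Paoletti, {\em Asymptotics of Szeg\"o kernels under Hamiltonian torus actions}, Israel J. Math. \textbf{191} (2012), 363--403

\bibitem[P3]{pao-JGA} R. Paoletti, {\em Szeg\"o kernel equivariant asymptotics under Hamiltonian Lie group actions}, J. Geom. Anal. \textbf{32} (2022); arXiv:2104.01801

\bibitem[PR]{pr} O. Postnova, N. Reshetikhin, {\em On multiplicities of irreducibles in large tensor product of representations of simple Lie algebras}, arXiv:1812.11236

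\bibitem[SZ]{sz} B. Shiffman, S. Zelditch, {\em Asymptotics of almost holomorphic sections of ample line bundles on symplectic manifolds}, J. Reine Angew. Math. \textbf{544} (2002), 181--222

\bibitem[TZ]{tz} T. Tate, S. Zelditch, {\em Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers}, arXiv:math/0305251

\bibitem[Z]{z} S. Zelditch, {\em Szeg\"o kernels and a theorem of Tian}, Int. Math. Res. Not. \textbf{6} (1998), 317--331

\end{thebibliography}
\end{document}
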